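\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\sk}{{\mathsf k}}
\newcommand{\m}{\mathfrak m}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\cs}{\mathbin{\#}}
\renewcommand{\ll}{\ell\ell}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Uniqueness of Connected Sum Decompositions of Gorenstein Artin Rings}
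\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ananthnarayan, Celikbas, Laxmi and Yang characterized the Gorenstein Artin local rings which are connected sums over their residue field. They proved that the indecomposable components are unique for graded rings of Loewy length at least three, and asked whether this holds in general. We strengthen their characterization, determine all decompositions of an arbitrary Gorenstein Artin local ring, and answer the question over every residue field. Uniqueness holds if and only if the residue characteristic is zero. Among rings containing a field, it holds if and only if the characteristic is not two. We also show that a ring of Loewy length at least three is a connected sum exactly when its quotient by the socle is a fibre product.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ and $S$ be Gorenstein Artin local rings with residue field $\sk$. Identifying a socle generator of $R$ with one of $S$ in the fibre product $R\times_\sk S$ gives a Gorenstein ring $R\cs S$, called a connected sum; see Ananthnarayan, Avramov and Moore \cite{AAM}. Every Gorenstein Artin local ring $(Q,\m,\sk)$ with $\m^2\neq0$ is a connected sum of indecomposable rings. This article describes all the ways in which it is one.

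The first problem is to recognize a connected sum. The main theorem of Ananthnarayan, Celikbas, Laxmi and Yang \cite[Thm.~4.3]{ACLY} says that $Q$ is decomposable if and only if some minimal generating set of $\m$ is the union of two non-empty sets $\y$ and $\z$, disjoint from each other, with $\y\cdot\z=0$. Later work gives conditions under which a component of Loewy length two splits off (cf.\ \cite{ACLY2,Gu,IM}). In particular, Gupta and Shekhar \cite{GS} prove that, when $\m^3\ne0$, this happens exactly if $(0:\m^2)\not\subset\m^2$.

In Theorem \ref{Criterion} we show that, when $\m^3\neq0$, the weaker condition $\y\cdot\z\subset\soc(Q)$ is enough. It follows that $Q$ is decomposable if and only if $Q/\soc(Q)$ is a non-trivial fibre product, a graded case of which is \cite[Prop.~4.5]{ACLY}. We also remove the need to search for generators. There is a commutative Artinian ring $Z(Q)$, defined by linear equations, whose primitive idempotents correspond to the indecomposable components of $Q$ of Loewy length at least three (Theorem \ref{Canonical}).

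The second problem is uniqueness. If $R_1\cs\cdots\cs R_m\simeq S_1\cs\cdots\cs S_n$ with all components indecomposable, is $m=n$, and are the components isomorphic in pairs? This is \cite[Question 5.2]{ACLY}. The answer is positive for graded isomorphisms of graded algebras of Loewy length at least three by \cite[Thm.~5.8]{ACLY}. Related graded results are due to Harrison \cite{Ha}, Kleppe \cite{Kl}, and Smith and Stong \cite{SS}. We know of no earlier answer without a grading. Theorem \ref{Unique} and the examples following it give the answer for the class of all rings with a given residue field $\sk$:
\begin{enumerate}[a)]
\item The components are always unique if and only if $\operatorname{char}\sk=0$.
\item If the components are required to contain a field, then they are always unique if and only if $\operatorname{char}\sk\neq2$. In characteristic two, they are still unique when $\sk[X]/\langle X^3\rangle$ is not among them.
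\item The number of components is always unique if and only if $\operatorname{char}\sk\neq2$. In that case their associated graded rings are unique as well.
\end{enumerate}
These statements come from a classification valid in all characteristics, equal or mixed. Given one decomposition of $Q$, Theorems \ref{Ramified} and \ref{Unramified} give necessary and sufficient conditions for a list of rings to be the components of another. We also answer the two lifting questions in \cite[Question 5.9]{ACLY} (Remark \ref{Lifting}).

The ring $Z(Q)$ is modelled on Harrison's centre of a form of degree at least three \cite{Ha}, and the proof that it is commutative is his. Fang, Huang and Liao \cite{FHL} extend the centre to non-homogeneous polynomials under linear changes of variables. Isomorphisms of local rings need not be linear, and $Z(Q)$ determines a decomposition only modulo $(0:\m^2)$. The remaining freedom is the source of the dependence on the characteristic.

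Section \ref{Prelim} recalls coefficient rings and bilinear forms. Section \ref{Sums} translates decompositions of $Q$ into data on $\m/\soc(Q)$. The criteria for decomposability are in Section \ref{Criteria}, the classification is in Section \ref{All}, and uniqueness is treated in Section \ref{Uniqueness}. References to \cite{ACLY} use the numbering of its arXiv version.

\section{Preliminaries}\label{Prelim}

\subsection{Notation}\hfill
\begin{enumerate}[a)]
\item We fix a field $\sk$ of characteristic $p\geq0$. Every local ring $R$ denoted by $P$, $Q$, $R$, $S$ or $T$ is commutative and Artinian, and comes with an identification of $R/\m_R$ with $\sk$.
\item We write $p_R$ for $p\cdot1\in\m_R$. Thus $R$ contains a field if and only if $p_R=0$.
\item Length is denoted by $\lambda$. The \emph{Loewy length} of $R$ is $\ll(R)=\max\{n:\m_R^n\ne0\}$, and $\gr(R)=\bigoplus_{n\geq0}\m_R^n/\m_R^{n+1}$. We set $W_R=(0:_R\m_R^2)$.
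\item The subscript is usually omitted from objects attached to the ring $Q$, as in $\m=\m_Q$ and $W=W_Q$.
\end{enumerate}

\subsection{Coefficient Rings}
If $p=0$, let $C=\sk$. If $p>0$, let $C$ be a Cohen ring of $\sk$, that is, a complete discrete valuation ring with maximal ideal $pC$ and residue field $\sk$. In both cases $C/pC=\sk$. A \emph{coefficient map} of $R$ is a homomorphism $C\to R$ inducing the identity on $\sk$.

\begin{remark}\label{Cohen}
If $P\to Q$ is a surjection of Artinian local rings inducing the identity on $\sk$, then every coefficient map of $Q$ lifts to $P$. This is the formal smoothness of $C$ over $\mathbb Q$, respectively over $\mathbb Z_{(p)}$; see \cite[Thms.~26.9 and 28.10]{Ma}. Taking $Q=\sk$ shows that coefficient maps exist.
\end{remark}

By a \emph{nilpotent algebra} we mean a commutative associative $C$-algebra $N$ without unit, of finite length over $C$, with $N^n=0$ for some $n$. An element $w\in N$ is \emph{admissible} if $wx=px$ for all $x\in N$; when $p=0$ we also require $w=0$. The next lemma rebuilds a ring from its maximal ideal and an admissible element.

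\begin{lemma}\label{Unit}
Let $w$ be an admissible element of a nilpotent algebra $N$, and let $C\oplus N$ be the ring obtained by adjoining a unit. Then
\[N[w]=(C\oplus N)/C(p,-w)\]
is an Artinian local ring with maximal ideal $N$ and residue field $\sk$, in which $p\cdot1=w$. If $R$ has a coefficient map, then $R\simeq\m_R[p_R]$. In particular, a $C$-algebra isomorphism $\m_R\to\m_S$ taking $p_R$ to $p_S$ extends to a $C$-algebra isomorphism $R\to S$.
\end{lemma}

\begin{proof}
By admissibility, $(c,x)(p,-w)=c(p,-w)$, so $C(p,-w)$ is an ideal. It meets $N$ in zero, since either $p$ is a non-zerodivisor of $C$ or $(p,-w)=0$. Hence $N$ is a nilpotent ideal of finite length in $N[w]$, with quotient $C/pC=\sk$. Finally, the natural map $C\oplus\m_R\to R$ is onto, and its kernel is $\{(c,-c\cdot1):c\in pC\}=C(p,-p_R)$.
\end{proof}

\subsection{Bilinear Forms}
A bilinear form $b$ over $\sk$ is \emph{alternating} if $b(x,x)=0$ for all $x$.

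\begin{remark}\label{Forms}\hfill
\begin{enumerate}[a)]
\item A non-degenerate symmetric bilinear form is an orthogonal sum of forms of dimension one and alternating planes \cite[Ch.~I, \S3]{MH}. The latter occur only if $p=2$, and they are orthogonally indecomposable.
\item Let $b$ be symmetric. If $p\neq2$, or if $b$ is alternating, then $b(x,y)=\alpha(x,y)+\alpha(y,x)$ for some bilinear form $\alpha$. Take $\alpha=b/2$ in the first case, and the strictly upper triangular part of a matrix of $b$ in the second.
\end{enumerate}
\end{remark}

\section{Connected Sums and Splittings}\label{Sums}

\subsection{Connected Sums}
A connected sum depends on a choice of socle generators, so we make this choice part of the data.

\begin{definition}
An \emph{oriented ring} is a Gorenstein Artin local ring $R\ne\sk$ together with a generator $\delta_R$ of $\soc(R)$. We write $R\cong S$ if there is an isomorphism which induces the identity on $\sk$ and takes $\delta_R$ to $\delta_S$. The symbol $\simeq$ denotes an arbitrary ring isomorphism.

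The \emph{connected sum} of oriented rings $R_0,\dots,R_r$ is $R_0\cs\cdots\cs R_r=P/K$, where
\[P=R_0\times_\sk\cdots\times_\sk R_r\quad\text{and}\quad K=\Big\{\sum c_i\delta_{R_i}: c_i\in\sk,\ \sum c_i=0\Big\}\subset\m_P=\bigoplus\m_{R_i}.\]
A Gorenstein ring $Q$ with $\ll(Q)\geq2$ is \emph{decomposable} if $Q\simeq R\cs S$ with $\ll(R),\ll(S)\geq2$, and \emph{indecomposable} otherwise.
\end{definition}

\begin{remark}\label{Orient}\hfill
\begin{enumerate}[a)]
\item Since $K\cap\m_{R_i}=0$ for each $i$, the socle of $P/K$ is generated by the common image of the $\delta_{R_i}$. Thus $P/K$ is an oriented ring. The operation $\cs$ is associative and commutative, and every iterated connected sum in the sense of \cite{ACLY} has this form for suitable orientations.
\item We have $\lambda(R\cs S)=\lambda(R)+\lambda(S)-2$. So, as in \cite{GS}, we call a decomposition non-trivial when both components have smaller length than $Q$.
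\item Let $\varphi:S_0\cs\cdots\cs S_t\to Q$ be any ring isomorphism onto an oriented ring. Composing all the maps $S_j\to\sk$ with one automorphism of $\sk$, and multiplying all the $\delta_{S_j}$ by one non-zero scalar, changes neither $P$ nor $K$. After doing so, we may assume that $\varphi$ is an isomorphism of oriented rings.
\end{enumerate}
\end{remark}

\subsection{Splittings}
Let $Q$ be an oriented ring with a fixed coefficient map. Set
\[H=\m/\soc(Q)\qquad\text{and}\qquad V=H/\m H.\]
We often use the same letter for an element of $\m$ and its classes in $H$ and $V$.

\begin{remark}[Duality]\label{Duality}\hfill
\begin{enumerate}[a)]
\item Multiplication induces a product $H\times H\to Q$, and $xH=0$ forces $x=0$ in $H$. We have $H\neq0$ if and only if $\ll(Q)\ge2$, and $\m H\neq0$ if and only if $\ll(Q)\geq3$.
\item We have $\soc(H)\cdot\m H=0$, and the induced pairing $\soc(H)\times V\to\sk\delta$ is perfect. Indeed, if $H\neq0$, then $\soc(H)=W/\soc(Q)$ and $V=\m/\m^2$. These have the same dimension, as $\lambda(W)=\lambda(Q/\m^2)$ by Matlis duality. Now use (a).
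\item If $\ll(Q)\leq2$, then $H=V$, and $xy=q(x,y)\delta$ for a non-degenerate symmetric bilinear form $q$ on $V$. We call it the \emph{form of} $Q$.
\end{enumerate}
\end{remark}

\begin{definition}
A \emph{splitting} of $H$ is a family of submodules $H_0,\dots,H_r$, possibly zero, with $\sum H_i=H$ and $H_iH_j=0$ for $i\ne j$. Let $I_i\subset\m$ be the preimage of $H_i$. A \emph{distribution} for the splitting is a family of elements $w_i\in I_i$ with $\sum w_i=p_Q$; when $p=0$ we require each $w_i$ to be zero.
\end{definition}

Every splitting has a distribution, and each $w_i$ is admissible in $I_i$. An element of $H_i\cap\sum_{j\ne i}H_j$ annihilates $H$, so $H=\bigoplus H_i$. Therefore, with $V_i=H_i/\m H_i$, each pairing $\soc(H_i)\times V_i\to\sk\delta$ is perfect.

The next proposition refines \cite[Props.~4.1 and 4.4]{ACLY} by keeping track of the distribution. When $p>0$, the splitting alone does not determine the components.

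\begin{proposition}\label{Dictionary}
Let $Q$ be an oriented ring with a coefficient map.
\begin{enumerate}[{\rm a)}]
\item An isomorphism $R_0\cs\cdots\cs R_r\cong Q$ maps each $\m_{R_i}$ bijectively onto an ideal $I_i\supset\soc(Q)$. The modules $H_i=I_i/\soc(Q)$ form a splitting, the images $w_i$ of the $p_{R_i}$ form a distribution, and $R_i\cong I_i[w_i]$.
\item Conversely, for any splitting and any distribution, the rings $I_i[w_i]$ are Gorenstein with socle $\sk\delta$, and $Q\cong I_0[w_0]\cs\cdots\cs I_r[w_r]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Remark \ref{Cohen}, the coefficient map lifts along $P\to P/K\cong Q$. This gives coefficient maps of the $R_i$ for which the maps $\m_{R_i}\to Q$ are $C$-linear. They are multiplicative, and injective since $K\cap\m_{R_i}=0$. In $P$, the ideals $\m_{R_i}$ have sum $\m_P$ and pairwise products zero, and $p_P=\sum p_{R_i}$. Hence we get a splitting and a distribution, and $R_i\cong I_i[w_i]$ by Lemma \ref{Unit}.

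(b) An element of $I_i$ which annihilates $I_i$ annihilates $\m$, so $I_i[w_i]$ has socle $\sk\delta$. Summation is a surjective $C$-algebra map $\bigoplus I_i\to\m$. Its kernel is $K$ because the sum of the $H_i$ is direct, and it takes $(w_0,\dots,w_r)$ to $p_Q$. Apply Lemma \ref{Unit}.
\end{proof}

\begin{remark}\label{Components}
In Proposition \ref{Dictionary}, $\m_{R_i}/\soc(R_i)$ is $H_i$, with the same product. Its $R_i$-submodules and its $Q$-submodules coincide, since both are the $C$-submodules stable under $I_i$. The proposition also shows that $Q$ is decomposable if and only if $H$ has a splitting into two non-zero submodules. This is a restatement of \cite[Thm.~4.3]{ACLY}.
\end{remark}

\section{Criteria for Decomposability}\label{Criteria}

\subsection{The Centre}
Set $L=H/\soc(H)$, so that $L=\m/W$ if $\ll(Q)\geq2$. The product $xyz\in Q$ of three elements of $L$ is well defined. If $xyz=0$ for all $y$ and $z$, then $x=0$ in $L$.

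\begin{definition}
The \emph{centre} of $Q$ is
\[Z(Q)=\{\varphi\in\End_Q(L):\varphi(x)\,y\,z=x\,\varphi(y)\,z\ \text{ for all }x,y,z\in L\}.\]
\end{definition}

\begin{lemma}[cf.\ \cite{Ha}]\label{Centre}
$Z(Q)$ is a commutative Artinian ring. It is zero if and only if $\ll(Q)\leq2$.
\end{lemma}

\begin{proof}
An element of $Z(Q)$ can be moved between any two factors of a triple product. So for $\varphi,\psi\in Z(Q)$,
\[(\varphi\psi x)\,y\,z=(\psi x)(\varphi y)\,z=x\,(\varphi y)(\psi z)=(\varphi x)\,y\,(\psi z)=(\psi\varphi x)\,y\,z.\]
Hence $\varphi\psi=\psi\varphi$. Furthermore, $(\varphi\psi x)yz=(\psi x)(\varphi y)z=x(\psi\varphi y)z$, so $\varphi\psi\in Z(Q)$. Thus $Z(Q)$ is a commutative $Q$-subalgebra of $\End_Q(L)$, and it has finite length. It is zero exactly when $L=0$, that is, when $\m H=0$.
\end{proof}

\subsection{Criteria in Terms of the Socle and the Centre}
We first correct generators by elements of $W$. The same device is used by Gupta \cite[\S3]{Gu} to split off components of Loewy length two.

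\begin{lemma}\label{Correct}
Let $\y=\{y_1,\dots,y_m\}$ and $\z=\{z_1,\dots,z_n\}$, with $m,n\geq1$, together generate $\m$ minimally. If $\y\cdot\z\subset\soc(Q)$ and $W\subset\m^2+\langle\z\rangle$, then $Q$ is decomposable.
\end{lemma}

\begin{proof}
The $z_j$ are linearly independent in $V=\m/\m^2$. By Remark \ref{Duality}(b), there are $u_i\in W$ with $u_iz_j=y_iz_j$ for all $i$ and $j$. Set $y_i'=y_i-u_i$. Then $\y'\cdot\z=0$. Since $u_i\in\m^2+\langle\z\rangle$, the sets $\y'$ and $\z$ still generate $\m$ minimally. They therefore generate two non-zero submodules which form a splitting of $H$.
\end{proof}

\begin{theorem}\label{Criterion}
Let $(Q,\m,\sk)$ be a Gorenstein Artin local ring with $\ll(Q)\geq3$. The following are equivalent.
\begin{enumerate}[{\rm a)}]
\item $Q$ is decomposable as a connected sum.
\item $Q/\soc(Q)$ is a fibre product over $\sk$ of two local rings different from $\sk$.
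\item $\m/\soc(Q)$ is a decomposable $Q$-module.
\item $\m$ is minimally generated by $y_1,\dots,y_m,z_1,\dots,z_n$, where $m,n\geq1$ and $\y\cdot\z\subset\soc(Q)$.
\item $(0:\m^2)\not\subset\m^2$, or $Z(Q)$ is not local.
\end{enumerate}
\end{theorem}

\begin{proof}
A local ring is a non-trivial fibre product over $\sk$ exactly when its maximal ideal is a direct sum of two non-zero ideals \cite[Rem.~2.2(e)]{ACLY}. Thus (b) and (c) are equivalent. Remark \ref{Components} shows that (a) implies (c). If $H=H'\oplus H''$, let $\y$ and $\z$ lift minimal generating sets of $H'$ and $H''$. The class of $y_iz_j$ lies in $H'\cap H''=0$. Hence (c) implies (d).

Suppose that $W\not\subset\m^2$; this is the case treated in \cite{GS}. Choose $\z\subset W$ lifting a basis of $(W+\m^2)/\m^2$, and complete it by $\y$ to a minimal generating set of $\m$. The set $\y$ is not empty, since $W=\m$ would give $\m^3=0$. As $\m W\subset\soc(Q)$, Lemma \ref{Correct} gives (a). So all five conditions hold.

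Now suppose that $W\subset\m^2$, that is, $\soc(H)\subset\m H$. Lemma \ref{Correct} shows that (d) implies (a).

(a) $\Rightarrow$ (e): Let $H=H'\oplus H''$ be a splitting into non-zero submodules. By Nakayama's lemma, neither is contained in $\soc(H)$. Hence $L=L'\oplus L''$, where $L'$ and $L''$ are the non-zero images of $H'$ and $H''$. A triple product with one factor in $L'$ and one in $L''$ vanishes. So the projection onto $L'$ is a non-trivial idempotent of $Z(Q)$.

(e) $\Rightarrow$ (d): By Lemma \ref{Centre}, $Z(Q)$ has an idempotent $e\neq0,1$. Let $\y$ and $\z$ lift minimal generating sets of $eL$ and $(1-e)L$. Together they generate $\m$ minimally, since $W\subset\m^2$. For each $x\in\m$, we have $y_iz_jx=e(y_i)z_jx=y_ie(z_j)x=0$. Thus $y_iz_j\in\soc(Q)$.
\end{proof}

\begin{remark}[Loewy Length Two]\label{Two}
If $\ll(Q)=2$, the splittings of $H$ are the orthogonal decompositions of the form of $Q$. By Remark \ref{Forms}(a), $Q$ is indecomposable if and only if $\edim(Q)=1$, or $p=2$ and the form is an alternating plane. The latter case is therefore the only one with $\ll(Q)\geq2$ in which (a)--(d) are not equivalent. If $Q$ contains a field, the two indecomposables are $\sk[X]/\langle X^3\rangle$ and, for $p=2$, $\sk[X,Y]/\langle X^2,Y^2\rangle$.
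\end{remark}

\subsection{Idempotents and Components}

\begin{definition}
A family of oriented rings $R_0,\dots,R_r$ is \emph{standard} if $\ll(R_0)\leq2$, and $R_1,\dots,R_r$ are indecomposable of Loewy length at least three. A decomposition of $Q$ into a standard family, and the corresponding splitting, are also called \emph{standard}.
\end{definition}

Standard decompositions exist. Decompose $Q$ into indecomposables by induction on length, and let $R_0$ be the connected sum of those of Loewy length two. If there are none, take $R_0=\sk[X]/\langle X^2\rangle$, which corresponds to $H_0=0$ and $w_0=0$. By Remark \ref{Components}, whether a splitting is standard does not depend on the distribution.

\begin{theorem}\label{Canonical}
Let $Q\cong R_0\cs\cdots\cs R_r$ be a standard decomposition, with splitting $H_0,\dots,H_r$.
\begin{enumerate}[{\rm a)}]
\item $Z(Q)\simeq Z(R_1)\times\cdots\times Z(R_r)$, and these factors are local. In particular, $r$ is the number of maximal ideals of $Z(Q)$.
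\item If $e_1,\dots,e_r$ are the corresponding primitive idempotents, then $H_i+\soc(H)$ is the preimage of $e_iL$ in $H$.
\item For $i\geq1$, the rings $R_i/W_{R_i}$ and $\gr(R_i)$ depend, up to isomorphism, only on $Q$ and $e_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $L=\bigoplus_{i\geq1}L_i$, where $L_i=H_i/\soc(H_i)$. Mixed triple products vanish, so the projections $e_i$ onto the $L_i$ lie in $Z(Q)$. By commutativity, every element of $Z(Q)$ preserves each $L_i$. Hence $Z(Q)\simeq\prod_{i\geq1} Z(R_i)$. The factors are local by Theorem \ref{Criterion}. This proves (a) and (b).

(c) The ring $R_i/\soc(R_i)$ is the quotient of $Q$ by $\sum_{j\neq i}I_j$. So $R_i/W_{R_i}$ is the quotient of $Q$ by the preimage of $(1-e_i)L$.

Let $J=I_i+W$, which is the preimage of $e_iL$ in $\m$. Since $\m W\subset\soc(Q)\subset I_i^3$ and $\m^2W=0$, we have $J^n=I_i^n$ for $n\geq2$. By Theorem \ref{Criterion}, $I_i\cap W=W_{R_i}\subset I_i^2$. Hence the natural map $I_i/I_i^2\to J/(J^2+W)$ is bijective. It follows that
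\[\gr(R_i)\simeq\sk\oplus J/(J^2+W)\oplus\bigoplus_{n\geq2}J^n/J^{n+1}.\]
The product on the right is induced by that of $Q$, and is well defined because $JW\subset J^3$ and $J^2W=0$.
\end{proof}

\begin{remark}
If $Q$ is a $\sk$-algebra, then $W$ and $Z(Q)$ are solution spaces of linear equations over $\sk$, and their formation commutes with field extensions $\sk\subset\sk'$. So the components of $Q\otimes_\sk\sk'$ of Loewy length at least three correspond to the maximal ideals of $Z(Q)\otimes_\sk\sk'$. In particular, their number does not change under a purely inseparable extension.
\end{remark}

\section{Classification of Decompositions}\label{All}

We now start from one standard decomposition and find all the others. We first find the splittings, and then compute their components.

\begin{setup}\label{Setup}
Let $Q=R_0\cs\cdots\cs R_r$ be a standard decomposition, with $\ll(Q)\geq2$. Fix coefficient maps of the $R_i$, and give $Q$ the induced one. Identify $\m_{R_i}$ with $I_i$ and $p_{R_i}$ with $w_i$. Let $H_i$ and $V_i$ be as in Section \ref{Sums}, and let $q$ be the form of $R_0$ on $V_0=H_0$.
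\end{setup}

By Theorem \ref{Criterion}, for $i\geq1$ the module $H_i$ is indecomposable and $\soc(H_i)\subset\m H_i$. Hence, if $u,u'\in\soc(H)$ have components $u_0,u_0'$ in $H_0$, then
\begin{equation}\label{SocleProduct}
uu'=q(u_0,u_0')\,\delta.
\end{equation}

\subsection{The Standard Splittings}
Let $\beta=(\beta_{ij})$ be a family of bilinear forms $\beta_{ij}:V_i\times V_j\to\sk$, indexed by the ordered pairs $i\neq j$ in $\{0,\dots,r\}$. By duality, such families correspond bijectively to families of linear maps
\[h_i:V_i\longrightarrow\bigoplus_{j\neq i}\soc(H_j),\qquad\text{where }\ h_i(x)\,y=\beta_{ij}(x,y)\,\delta\ \text{ for }y\in H_j.\]
Let $a_i:V_i\to V_0$ be the component of $h_i$ in $H_0$. Thus $a_0=0$, and $q(a_ix,y)=\beta_{i0}(x,y)$ for $i\geq1$. Set
\[H_i^\beta=\{x+h_i(x):x\in H_i\}.\]
This is a submodule of $H$ isomorphic to $H_i$, and $\m H_i^\beta=\m H_i$. Let $I_i^\beta$ be its preimage in $\m$.

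\begin{definition}
The family $\beta$ is a \emph{transition datum} if, for all $i\neq j$, $x\in V_i$ and $y\in V_j$,
\begin{equation}\label{Transition}
\beta_{ij}(x,y)+\beta_{ji}(y,x)+q(a_ix,a_jy)=0.
\end{equation}
\end{definition}

In a transition datum, the forms $\beta_{ij}$ with $i>j$ can be chosen freely. They determine the $a_i$, and then \eqref{Transition} determines the other forms. In particular, every choice of linear maps $a_1,\dots,a_r$ occurs.

\begin{theorem}\label{Splittings}
In Setup \ref{Setup}, the map $\beta\mapsto(H_0^\beta,\dots,H_r^\beta)$ is a bijection from the transition data onto the standard splittings of $H$, the latter taken up to the order of the members with positive index. So the standard splittings are parametrized by $\sk^N$, where $N=\sum_{i<j}\dim V_i\cdot\dim V_j$.
\end{theorem}

\begin{proof}
Let $\beta$ be any family, $i\neq j$, $x\in H_i$ and $y\in H_j$. By \eqref{SocleProduct},
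\[(x+h_i(x))(y+h_j(y))=\big(\beta_{ij}(x,y)+\beta_{ji}(y,x)+q(a_ix,a_jy)\big)\delta.\]
So the $H_i^\beta$ have pairwise products zero if and only if $\beta$ is a transition datum.

Let $\beta$ be a transition datum. We have $h_0(V_0)\subset\m H$, and $h_i(V_i)\subset H_0+\m H$ for $i\geq1$. Thus $\sum H_i^\beta+\m H$ contains $H_0$, and then every $H_i$. By Nakayama's lemma, the $H_i^\beta$ form a splitting. Since $H_i^\beta$ is isomorphic to $H_i$, we have $\m H_0^\beta=0$, while for $i\geq1$ the module $H_i^\beta$ is indecomposable and not annihilated by $\m$. So the splitting is standard. The equalities $H_i^\beta+\soc(H)=H_i+\soc(H)$ fix the order of its members, and $H_i^\beta$ determines $h_i$. Hence our map is injective.

Now let $H_0',\dots,H_t'$ be any standard splitting. A commutative Artinian ring has only one complete set of primitive orthogonal idempotents. So Theorem \ref{Canonical} gives $t=r$ and, after renumbering,
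\begin{equation}\label{ModSocle}
H_i'+\soc(H)=H_i+\soc(H)
\end{equation}
for $i\geq1$. This also holds for $i=0$, where both sides equal $\soc(H)$.

Let $\pi_i:H\to H_i$ be the projection. We claim that $\pi_i(H_i')=H_i$. For $i\geq1$, \eqref{ModSocle} gives $H_i=\pi_i(H_i')+\soc(H_i)$. As $\soc(H_i)\subset\m H_i$, Nakayama's lemma applies. For $i=0$, Theorem \ref{Criterion} applied to the second decomposition gives
\[H_0\subset\soc(H)=H_0'\oplus\bigoplus_{j\geq1}\soc(H_j')\subset H_0'+\m H.\]
Since $\pi_0(\m H)=0$, the claim follows.

Because $\sum\lambda(H_i')=\lambda(H)=\sum\lambda(H_i)$, each map $\pi_i:H_i'\to H_i$ is bijective. So $H_i'$ is the graph of a $Q$-linear map $h_i:H_i\to\bigoplus_{j\ne i}H_j$. By \eqref{ModSocle}, $h_i$ takes values in $\soc(H)$, and hence factors through $V_i$. Thus $H_i'=H_i^\beta$ for some family $\beta$, which is a transition datum by the first paragraph.
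\end{proof}

\subsection{The Case $p_Q\in\m^2$}
This case includes every ring $Q$ which contains a field.

\begin{definition}\label{Twist}
Let $R$ be an oriented ring with a coefficient map, such that $p_R\in\m_R^2+\soc(R)$. Let $b$ be a symmetric bilinear form on $V_R=\m_R/(\m_R^2+\soc(R))$. Let $c\in\sk$, with $c=0$ if $p=0$. Denote by $\m_R(b)$ the $C$-module $\m_R$ with the product
\[x*y=xy+b(x,y)\,\delta_R.\]
Triple products are unchanged, so this is a nilpotent algebra, and $p_R+c\delta_R$ is admissible in it. We set $R(b,c)=\m_R(b)[p_R+c\delta_R]$, with distinguished element $\delta_R$.
\end{definition}

\begin{theorem}\label{Ramified}
In Setup \ref{Setup}, assume that $p_Q\in\m^2$. Let $S_0,\dots,S_t$ be a standard family. Then $S_0\cs\cdots\cs S_t\cong Q$ if and only if $t=r$ and, after renumbering $S_1,\dots,S_r$,
\[S_i\cong R_i(b_i,c_i)\quad\text{for }0\leq i\leq r,\qquad\text{where }\ b_i(x,y)=q(a_ix,a_iy),\]
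for some linear maps $a_i:V_i\to V_0$ with $a_0=0$, and some $c_i\in\sk$ with $\sum c_i=0$, all zero if $p=0$.
\end{theorem}

\begin{proof}
By Proposition \ref{Dictionary} and Theorem \ref{Splittings}, the standard families with connected sum $Q$ are, up to order and $\cong$, exactly the families $(I_i^\beta[w_i'])_i$. Here $\beta$ is a transition datum and $(w_i')$ is a distribution for $(H_i^\beta)$. Since all choices of the $a_i$ occur, it suffices to compute these families for a fixed $\beta$.

We first find the distributions. The class of $p_Q$ lies in $\m H=\bigoplus\m H_i$, and $\m H_i=\m H_i^\beta$. So this class has the same components in both splittings, and $w_i\in\m I_i+\soc(Q)\subset I_i^\beta$. In particular, Definition \ref{Twist} applies to $R_i$. It also follows that the distributions for $(H_i^\beta)$ are exactly the families $w_i'=w_i+c_i\delta$, with the $c_i$ as in the statement.

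Next, $pW=p_QW=0$, so $W$ is a vector space over $C/pC=\sk$. Lift $h_i$ to a linear map $g_i:V_i\to W$, and define
\[\theta_i:I_i\longrightarrow I_i^\beta,\qquad\theta_i(x)=x+g_i(x).\]
This map is $C$-linear, and it is the identity on $\m I_i+\soc(Q)$. It induces the isomorphism $H_i\to H_i^\beta$, so it is bijective. For $x,y\in I_i$ we have $xg_i(y)=0$, since $h_i(y)\in\bigoplus_{j\neq i}H_j$. Hence, by \eqref{SocleProduct},
\[\theta_i(x)\theta_i(y)=xy+b_i(x,y)\delta=\theta_i(x*y).\]
Thus $\theta_i:\m_{R_i}(b_i)\to I_i^\beta$ is an algebra isomorphism fixing $\delta$ and $w_i+c_i\delta$. By Lemma \ref{Unit}, $I_i^\beta[w_i']\cong R_i(b_i,c_i)$.
\end{proof}

\subsection{The Case $p_Q\notin\m^2$}
Here $p>0$, and the additive structure of the maximal ideal of a component can change as well. This subsection completes the classification, and is not needed for Theorem \ref{Unique}.

Let $R$ be an oriented ring with a coefficient map. Let $b$ be a symmetric bilinear form and $\gamma$ a linear form on $V_R$. Consider exact sequences of $C$-modules $0\to\sk\delta\to E\to V_R\to0$, in which $E$ is a nilpotent algebra satisfying
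\[ee'=b(\bar e,\bar e')\,\delta\quad\text{and}\quad pe=\gamma(\bar e)\,\delta\qquad\text{for all }e,e'\in E.\]
Such an \emph{extension of type} $(b,\gamma)$ exists and is unique up to isomorphism of extensions. Indeed, as a $C$-module, $E$ is generated by $\delta$ and lifts $e_l$ of a basis of $V_R$, with the defining relations $p\delta=0$ and $pe_l=\gamma(\bar e_l)\delta$.

\begin{definition}
Set $\m_R(b,\gamma)=(\m_R\times_{V_R}E)/\sk(\delta_R,-\delta)$, with the componentwise product. An oriented ring $S$ is a $(b,\gamma)$-\emph{twist} of $R$ if, for some coefficient map of $S$, there is a $C$-algebra isomorphism $\m_S\to\m_R(b,\gamma)$ taking $\delta_S$ to the class of $(\delta_R,0)$.
\end{definition}

\begin{theorem}\label{Unramified}
In Setup \ref{Setup}, assume that $p_Q\notin\m^2$, and let $v_j$ be the class of $w_j$ in $V_j$. Let $S_0,\dots,S_t$ be a standard family. Then $S_0\cs\cdots\cs S_t\cong Q$ if and only if $t=r$ and, after renumbering $S_1,\dots,S_r$, there is a transition datum $\beta$ such that each $S_i$ is a $(b_i,\gamma_i)$-twist of $R_i$, where
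\[b_i(x,y)=q(a_ix,a_iy)\qquad\text{and}\qquad\gamma_i(x)=\sum_{j\neq i}\beta_{ij}(x,v_j).\]
\end{theorem}

\begin{proof}
Fix a transition datum $\beta$. Let $E_i$ be the $C$-module of pairs $(v,u)\in V_i\times W$ such that $u$ has class $h_i(v)$ in $H$. Give it the product $(v,u)(v',u')=(0,uu')$. We have $uu'=b_i(v,v')\delta$ by \eqref{SocleProduct}, and $pu=\sum_jw_ju=\gamma_i(v)\delta$. So $E_i$ is an extension of type $(b_i,\gamma_i)$. The map
\[I_i\times_{V_i}E_i\longrightarrow I_i^\beta,\qquad(x,(v,u))\longmapsto x+u,\]
is $C$-linear and onto. It is multiplicative since $I_iu=0$. If $x+u=0$, then $x$ has class zero in $H_i$, so $x\in\sk\delta$, $v=0$ and $u=-x$. We thus get an algebra isomorphism $\m_{R_i}(b_i,\gamma_i)\to I_i^\beta$ preserving $\delta$. By Proposition \ref{Dictionary}(a) and Theorem \ref{Splittings}, the stated conditions are necessary.

Conversely, suppose they hold. By Lemma \ref{Unit}, $S_i\cong I_i^\beta[w_i'']$ for some admissible elements $w_i''\in I_i^\beta$. Choose a distribution $(w_i')$ for $(H_i^\beta)$. Then $w_i''-w_i'$ annihilates $I_i^\beta$, and hence lies in $\soc(Q)$. Therefore $\sum w_i''=p_Q-c\delta$ for some $c\in\sk$.

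Since $p_Q\notin\m^2$ and $\delta\in\m^2$, some $w_j''$ is not in $\m^2$. Choose a linear form $f$ on $\m/\m^2$ with $f(w_j'')=c$. The map $x\mapsto x+f(x)\delta$ is an algebra automorphism of $I_j^\beta$ which fixes $\delta$ and takes $w_j''$ to $w_j''+c\delta$. We may thus replace $w_j''$ by $w_j''+c\delta$. Now $(w_i'')$ is a distribution, and Proposition \ref{Dictionary}(b) completes the proof.
\end{proof}

\section{Uniqueness of Decomposition}\label{Uniqueness}

\subsection{The Uniqueness Theorem}
The change of product in Definition \ref{Twist} can usually be undone. Similar substitutions are used to remove terms of low degree from inverse systems (e.g., see \cite{ER}).

\begin{lemma}\label{Untwist}
Let $R$, $b$ and $c$ be as in Definition \ref{Twist}, with $W_R\subset\m_R^2$. If $p\neq2$, or if $b$ is alternating, then $R(b,c)\cong R(0,c)$.
\end{lemma}

\begin{proof}
Write $b(x,y)=\alpha(x,y)+\alpha(y,x)$, by Remark \ref{Forms}(b). Since $p_R\in\m_R^2$, the ideal $W_R$ is a $\sk$-vector space. By Remark \ref{Duality}(b), there is a linear map $g:V_R\to W_R$ with $g(x)y=\alpha(x,y)\delta_R$. Set $\theta(x)=x+g(x)$ for $x\in\m_R$. As $W_R\subset\m_R^2$, the $C$-linear map $\theta$ is the identity on $\m_R^2$ and on $\m_R/\m_R^2$, so it is bijective. For the same reason $g(x)g(y)=0$. Hence
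\[\theta(x)\theta(y)=xy+b(x,y)\delta_R=\theta(x*y).\]
Since $\theta$ fixes $\delta_R$ and $p_R+c\delta_R$, Lemma \ref{Unit} applies.
\end{proof}

\begin{proposition}\label{Oriented}
In Setup \ref{Setup}, let $Q\cong S_0\cs\cdots\cs S_t$ be a second standard decomposition. Assume that all the $R_i$ and $S_j$ contain a field, and that $p\neq2$ or $q$ is alternating. Then $t=r$ and, after renumbering $S_1,\dots,S_r$, we have $S_i\cong R_i$ for $0\leq i\leq r$.
\end{proposition}

\begin{proof}
We have $p_Q=0$, so Theorem \ref{Ramified} gives $t=r$ and $S_i\cong R_i(b_i,c_i)$. In $R_i(b_i,c_i)$ we have $p\cdot1=c_i\delta$. As $S_i$ contains a field, $c_i=0$. Since $b_0=0$, this proves the case $i=0$. For $i\geq1$, we have $W_{R_i}\subset\m_{R_i}^2$ by Theorem \ref{Criterion}, and $b_i$ is alternating whenever $q$ is. Hence $S_i\cong R_i(0,0)\cong R_i$ by Lemma \ref{Untwist}.
\end{proof}

We can now answer \cite[Question 5.2]{ACLY}.

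\begin{theorem}[Uniqueness of Decomposition]\label{Unique}
Let $R_1,\dots,R_m$ and $S_1,\dots,S_n$ be indecomposable Gorenstein Artin local rings with residue field $\sk$ of characteristic $p\geq0$. Suppose that there is a ring isomorphism
\[R_1\cs\cdots\cs R_m\simeq S_1\cs\cdots\cs S_n.\]
\begin{enumerate}[{\rm a)}]
\item If $p\neq2$, then $m=n$ and, after renumbering, $\gr(R_i)\simeq\gr(S_i)$ and $R_i/W_{R_i}\simeq S_i/W_{S_i}$ for each $i$.
\item Assume that all the $R_i$ and $S_j$ contain a field. If $p=2$, assume also that no $R_i$ is isomorphic to $\sk[X]/\langle X^3\rangle$. Then $m=n$ and, after renumbering, $R_i\simeq S_i$ for each $i$.
\end{enumerate}
In particular, if $p=0$, the indecomposable components are always unique up to order and isomorphism.
\end{theorem}

\begin{proof}
By Remark \ref{Orient}(c), we may assume that the isomorphism is one of oriented rings. Collecting the components of Loewy length two on each side into rings $R_0$ and $S_0$, we obtain two standard decompositions of one ring $Q$.

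(a) Theorem \ref{Canonical} matches the components of Loewy length at least three as required. By Remark \ref{Two}, every other component $T$ has embedding dimension one, so $\gr(T)\simeq\sk[X]/\langle X^3\rangle$ and $T/W_T=\sk$. The number of these components is $\dim H_0$, which is the same for both splittings by Theorem \ref{Splittings}.

(b) The rings $R_0$ and $S_0$ contain a field. If $p=2$, the form of $R_0$ is an orthogonal sum of alternating planes by Remark \ref{Two}, and hence is alternating. So Proposition \ref{Oriented} matches the components of Loewy length at least three, and gives $S_0\cong R_0$.

If $p\neq2$, the remaining components on each side are $\dim V_0$ copies of $\sk[X]/\langle X^3\rangle$. If $p=2$, the form of $S_0$ is also alternating, so it has no orthogonal summand of dimension one. The remaining components on each side are then $\frac12\dim V_0$ copies of $\sk[X,Y]/\langle X^2,Y^2\rangle$.
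\end{proof}

\begin{corollary}[Cancellation]
Let $p\neq2$. Under connected sum, the $\cong$-classes of oriented rings containing a field form the direct product of two monoids: the isometry classes of non-degenerate symmetric bilinear forms over $\sk$, and the free commutative monoid on the indecomposable classes of Loewy length at least three. In particular, for such rings, $R\cs T\cong S\cs T$ implies $R\cong S$.
\end{corollary}

\begin{proof}
By Lemma \ref{Unit}, oriented rings of Loewy length at most two which contain a field are classified by their forms. Every non-degenerate symmetric form occurs, and connected sums correspond to orthogonal sums. The first assertion now follows from Proposition \ref{Oriented}. The second follows from Witt's theorem that orthogonal summands of such forms can be cancelled when $p\neq2$ \cite[Ch.~I, \S4]{MH}.
\end{proof}

\subsection{Examples}
The following examples show that the hypotheses of Theorem \ref{Unique} are needed, over every field of the relevant characteristic. Note that rings of embedding dimension one and Loewy length at least two are indecomposable.

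\begin{example}[Components Not Containing a Field]\label{Ex1}
Let $p>0$, and $Q=\sk[Y,Z]/\langle YZ,Y^3-Z^3\rangle$. The ideals $\langle y\rangle$ and $\langle z\rangle$ give a splitting, for which $(0,0)$ and $(y^3,-z^3)$ are both distributions. By Proposition \ref{Dictionary},
\[\frac{\sk[Y]}{\langle Y^4\rangle}\cs\frac{\sk[Z]}{\langle Z^4\rangle}\ \cong\ Q\ \cong\ \frac{C[Y]}{\langle Y^4,\,p-Y^3\rangle}\cs\frac{C[Z]}{\langle Z^4,\,p+Z^3\rangle}.\]
Neither component on the right contains a field. So uniqueness fails for every $p>0$, even though $Q$ is a standard graded $\sk$-algebra.
\end{example}

\begin{example}[Characteristic Two]\label{Ex2}
Let $p=2$, and $T=\sk[U]/\langle U^3\rangle$, oriented by $u^2$.

1) For the standard form on $\sk^3$, the vector $(1,1,1)$ has square $1$, and its orthogonal complement is an alternating plane. Hence $T\cs T\cs T\cong T\cs\sk[X,Y]/\langle X^2,Y^2\rangle$, and the number of components is not unique. This is the classical relation among the mod $2$ cohomology rings of surfaces (cf.\ \cite{SS}).

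2) A component of Loewy length three can also change. Let
\[R=\sk[X,Y,Z]/\langle X^2,Y^2,Z^2\rangle\quad\text{and}\quad R'=\sk[X,Y,Z]/\langle X^2-XYZ,\,Y^2,\,Z^2\rangle,\]
both oriented by $xyz$. If $R$ were decomposable, the span of $X^2,Y^2,Z^2$ would contain a product of two independent linear forms. This is impossible, as each element of that span is a square over the algebraic closure of $\sk$. So $T\cs R$ is a standard decomposition.

In Theorem \ref{Ramified}, take $a_1(x)=u$, $a_1(y)=a_1(z)=0$ and $c_0=c_1=0$. The ring $R(b_1,0)$ has length $8$ and satisfies the relations of $R'$. Since $R'$ is spanned by the $8$ squarefree monomials, $R(b_1,0)\cong R'$. Thus $R'$ is indecomposable by Theorem \ref{Splittings}, and $T\cs R\cong T\cs R'$. However, $R\not\simeq R'$: every element of $\m_R$ has square zero, while $x^2\neq0$ in $R'$.
\end{example}

\begin{example}[Quotients by the Socle]\label{Ex3}
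Let $p>0$, and
\[Q=C[Y]/\langle pY,\,Y^3-p^3\rangle\cong\sk[Y]/\langle Y^4\rangle\cs C/\langle p^4\rangle.\]
The elements $y'=y+p^2$ and $z'=p-y^2$ generate $\m$, and satisfy $y'z'=0$ and $p=y'^2+z'$. The distribution $(y'^2,z')$ gives
\[Q\cong C[Y]/\langle Y^4,\,p-Y^2\rangle\cs C/\langle p^4\rangle.\]
In both of these components, $p$ remains non-zero modulo the socle. So the ideals $W_{R_i}$ and $W_{S_i}$ in Theorem \ref{Unique}(a) cannot be replaced by the socles.
\end{example}

\subsection{Lifting to Fibre Products}
In \cite[Question 5.9]{ACLY} it is asked whether an isomorphism between connected sums of indecomposables (i) lifts to the fibre products, or (ii) can be replaced by one which does.

\begin{remark}\label{Lifting}\hfill
\begin{enumerate}[a)]
\item The answer to (i) is negative over every field. The ring $\sk[Y,Z]/\langle YZ,Y^3-Z^3\rangle$ has an automorphism given by $y\mapsto y+z^2$ and $z\mapsto z-y^2$. A lift to the fibre product $\sk[Y,Z]/\langle YZ,Y^4,Z^4\rangle$ would send $yz=0$ to $z^3-y^3\neq0$.
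\item The answer to (ii) is positive, in every characteristic, if all components contain a field and have Loewy length at least three. In that case $V_0=0$. After the normalization in Remark \ref{Orient}(c), Proposition \ref{Oriented} gives isomorphisms $S_i\cong R_i$. Their fibre product induces an isomorphism of the connected sums. In general the answer to (ii) is negative, since the two fibre products in Example \ref{Ex2}(1) have different lengths.
\item In mixed characteristic, even an isomorphism which lifts need not match the components, so \cite[Thm.~5.7(a)]{ACLY} requires a further hypothesis there. For $p>0$, the maximal ideal of $P=C[Y]/\langle pY,Y^4,p^4\rangle$ is both $\langle y\rangle\oplus\langle p\rangle$ and $\langle y\rangle\oplus\langle p-y^3\rangle$. Hence $P$ is the fibre product of $C/\langle p^4\rangle$ with $\sk[Y]/\langle Y^4\rangle$, and also with $C[Y]/\langle Y^4,p-Y^3\rangle$. In both descriptions, $p^3$ and $y^3$ generate the socles of the factors.
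\end{enumerate}
\end{remark}

Theorems \ref{Ramified} and \ref{Unramified} list all the components which can occur, but the list may contain repetitions. Removing them is an isomorphism problem for one ring at a time, which we have not solved.

\begin{question}
Let $p>0$, and let $R$ be an indecomposable oriented ring with $p_R\in\m_R^2$. For which $b$ and $c$ is $R(b,c)\cong R$?
\end{question}

\end{document}
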